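\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\defi}{\coloneqq}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Exact time-dependent analysis of multi-server preemptive priority systems with any number of priority classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the $M/M/c$ preemptive priority queue with $K$ classes and class-dependent service rates, for all $K$ and $c$. For every initial state and every load, the Laplace transform of the joint generating function of the queue lengths is expressed through finitely many contour integrals and inverses of finite matrices. Each integral is a finite sum of residues. We also obtain the stationary distribution, and we extend the time-dependent solution to marked Markovian arrivals and phase-type service times. All the transforms turn out to be algebraic functions. Finally, we determine how explicit a solution can be: the Laplace transforms of the transition functions of the $M/M/c$ system can be written in radicals, for all parameter values, if and only if $K=1$ or $K+c\le4$.
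\end{abstract}

\section{Introduction}

In a preemptive priority queue, each class is served by whatever capacity the higher classes leave unused. With one server, that capacity switches on and off according to the busy periods of an $M/G/1$ queue. With several servers and class-dependent service rates, the length of an interruption depends on which classes are in service when it starts, and one must also know which classes are in service when it ends. This is what makes the multi-server model difficult.

The single-server model is well understood for any number of classes. Its time-dependent behavior was studied by Heathcote \cite{Heathcote} and Welch \cite{Welch}. Sleptchenko et al.~\cite{SSAH} give an exact recursion for the joint stationary distribution.

For several servers with unequal service rates, the exact results that we know of concern two priority levels. The stationary two-class system is treated by Mitrani and King \cite{MK}, Gail et al.~\cite{GHT} and Wang et al.~\cite{WBS}, and Sleptchenko et al.~\cite{SHH} allow several customer types within each of the two levels. For three or more levels there are approximations. Those in \cite{BB,MK} aggregate the higher classes. Harchol-Balter et al.~\cite{HOSW} treat the $M/PH/c$ system one class at a time, and at each stage replace the busy periods of the higher classes by fitted phase-type distributions.

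The work closest to ours is that of Selen and Fralix \cite{SF}, who compute the Laplace transforms of the transition functions of an initially empty $M/M/c$ system with two classes. They express all transforms in terms of those on an infinite strip of states. The latter follow from a Ramaswami-type recursion, whose matrices involve infinite series and a fixed-point iteration.

We remove the restrictions to two classes, to an empty initial state, and to Poisson arrivals and exponential services. Our results are the following.
\begin{enumerate}[label=\arabic*.]
\item For the $M/M/c$ system with $K$ classes and any initial state, Theorems~\ref{thm:recursion} and~\ref{thm:gf} give the Laplace transform of the joint generating function. The formulas contain no infinite series and no unknown normalizing constant. Theorem~\ref{thm:stationary} is the stationary counterpart.
\item The time-dependent formulas remain valid, in block form, for marked Markovian arrivals and phase-type service times (Theorem~\ref{thm:ph}). This includes the model approximated in \cite{HOSW}.
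\item All transforms are algebraic, and every transition function satisfies a linear differential equation with polynomial coefficients (Theorem~\ref{thm:algebraic}).
\item The transforms of the $M/M/c$ system can always be written in radicals if and only if $K=1$ or $K+c\le 4$ (Theorem~\ref{thm:radicals}). In particular, the two-class model of \cite{SF} has such a solution for $c\le2$ and for no larger $c$.
\end{enumerate}
As far as we know, no exact solution with unequal service rates was available for $K\ge3$ and $c\ge2$, even in stationarity.

The idea of adding one class at a time by way of busy periods is taken from \cite{HOSW,SSAH}. Two other ingredients are classical: recovering first-passage laws from the Green function of a spatially homogeneous process, see Keilson \cite{Keilson}, and using the zeros of a determinant in the unit disk, as is done for two classes in \cite{GHT,MK}. Our contribution is to combine them so that the induction closes exactly on finite matrices.

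Section~\ref{sec:model} introduces the model. Sections~\ref{sec:idle} and~\ref{sec:gf} derive the transforms, and Section~\ref{sec:two} specializes them to two classes. Section~\ref{sec:stationary} deals with stationarity, Section~\ref{sec:ph} with more general arrivals and services, and Section~\ref{sec:nature} with algebraicity and radicals. Section~\ref{sec:conclusion} concludes. Two appendices contain the facts on infinite matrices and algebraic functions that we use.

\section{Model description and outline of approach}\label{sec:model}

There are $c\ge1$ identical servers and $K\ge1$ classes. Class-$k$ customers arrive according to a Poisson process of rate $\la_k>0$ and have exponential service times of rate $\mu_k>0$, all independently. Class $j$ has preemptive-resume priority over class $k$ when $j<k$. (This is the reverse of the numbering in \cite{SF}.) We write $\rho\defi\sum_k\la_k/(c\mu_k)$. Outside Section~\ref{sec:stationary} no condition is placed on $\rho$.

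Let $\Sp_k\defi\mathbb{N}_0^k$, where $\Sp_0$ consists of the empty vector. For a vector $x$, let $|x|$ be the sum of its entries, let $x^{[k]}\defi(x_1,\ldots,x_k)$, and put
\[
\iota(x)\defi\max(c-|x|,0).
\]
Thus $\iota(x^{[k]})$ servers are left over by the first $k$ classes, and the number of class-$k$ customers in service is
\begin{equation}\label{eq:b}
b_k(x)\defi\min\bigl(x_k,\iota(x^{[k-1]})\bigr)=\iota(x^{[k-1]})-\iota(x^{[k]}).
\end{equation}
The numbers of customers of the first $k$ classes form a Markov process $X^{(k)}$ on $\Sp_k$. With $e_j$ the $j$-th unit vector, its generator is
\[
(Q_kf)(x)=\sum_{j=1}^k\la_j\bigl(f(x+e_j)-f(x)\bigr)+\sum_{j=1}^k\mu_jb_j(x)\bigl(f(x-e_j)-f(x)\bigr).
\]
Let $p_{x,y}(t)$ be the transition functions of $X^{(K)}$. We wish to find
\[
\pi_{x,y}(\al)\defi\int_0^\infty\ee^{-\al t}p_{x,y}(t)\,\dd t,\qquad \al\in\C_+\defi\{\al\in\C:\re\al>0\}.
\]
Since the transition rates are bounded, these are the entries of $(\al-Q_K)^{-1}$.

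\subsection{Notation and terminology}\label{sec:notation}

Functions are viewed as column vectors, and scalars stand for multiples of the identity matrix $I$. We write $M[A,B]$ for the submatrix of $M$ with rows in $A$ and columns in $B$, and $f[A]$ for the restriction of $f$ to $A$. The set of states with an idle server, and its outer layer, are
\[
F_k\defi\{x\in\Sp_k:|x|\le c-1\},\qquad \partial_k\defi\{x\in\Sp_k:|x|=c-1\}.
\]
For $k\ge1$, both $F_{k-1}$ and $\partial_k$ have $d_k\defi\binom{c+k-2}{k-1}$ elements. Let $D_k\defi\diag(\iota(x):x\in F_k)$.

Let $\tau$ be the first time $t\ge0$ at which $X^{(k)}(t)\in F_k$. Define the $\Sp_k\times F_k$ matrix $H_k(\al)$ and the $F_k\times F_k$ matrix $L_k(\al)$ by
\begin{align}
H_k(\al)(x,y)&\defi\E_x\bigl[\ee^{-\al\tau}\ind{\tau<\infty,\ X^{(k)}(\tau)=y}\bigr],\label{eq:H}\\
L_k(\al)&\defi\bigl((\al-Q_k)H_k(\al)\bigr)[F_k,F_k].\label{eq:L}
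\end{align}
We have $H_k(\al)[F_k,F_k]=I$. If $|x|\ge c$, row $x$ of $H_k(\al)$ vanishes outside $\partial_k$. Each entry of $L_k(\al)$ is a finite sum that involves only rows of $H_k(\al)$ with $|x|\le c$. For $k=0$,
\begin{equation}\label{eq:start}
H_0(\al)=1,\qquad L_0(\al)=\al,\qquad D_0=c.
\end{equation}
The matrix $\al-Q_k$ is \emph{dominant} in the sense of Appendix~\ref{app:matrices}, and a one-step analysis shows that $H_k$ and $L_k$ are the matrices attached there to $\al-Q_k$ and $F_k$. So they are analytic on $\C_+$, and by Lemma~\ref{lem:dominant} the matrix $L_k(\al)$ is invertible and
\begin{equation}\label{eq:idle}
\pi_{x,y}(\al)=\bigl(H_K(\al)L_K(\al)^{-1}\bigr)(x,y),\qquad x\in\Sp_K,\ y\in F_K.
\end{equation}

\subsection{Outline of the approach}

\begin{enumerate}[label=\arabic*.]
\item We give class $k$ an unlimited backlog. The resulting process is invariant under shifts of its last coordinate, and its resolvent is a contour integral built from $H_{k-1}$ and $L_{k-1}$.
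\item This process and $X^{(k)}$ evolve in the same way for as long as all servers are busy. Hence $H_k$ can be read off from that resolvent. Together with \eqref{eq:idle}, this settles the states with an idle server.
\item The joint generating function then follows from $K+1$ finite linear systems, solved one after the other.
\end{enumerate}

\section{Laplace transforms for states with an idle server}\label{sec:idle}

Fix $1\le k\le K$ and $\al\in\C_+$. We write states as $(u,n)$, with $u\in\Sp_{k-1}$, and call $n$ the level.

\subsection{The saturated process}

The \emph{saturated process} $\tilde X$ lives on $\Sp_{k-1}\times\mathbb{Z}$ and has generator
\begin{align*}
(\tilde Qf)(u,n)\defi{}&\bigl(Q_{k-1}f(\cdot,n)\bigr)(u)+\la_k\bigl(f(u,n+1)-f(u,n)\bigr)\\
&+\mu_k\iota(u)\bigl(f(u,n-1)-f(u,n)\bigr).
\end{align*}

\begin{lemma}\label{lem:agree}
Suppose $f$ is bounded on $\Sp_k$ and $(\al-\tilde Q)f=0$ on $\Sp_k\setminus F_k$. Then
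\[
f(x)=H_k(\al)[x,\partial_k]\,f[\partial_k],\qquad x\in\Sp_k\setminus F_k.
\]
\end{lemma}

\begin{proof}
If $x=(u,n)\in\Sp_k\setminus F_k$, then $n\ge\iota(u)$, so $b_k(x)=\iota(u)$. Hence row $x$ is the same in $\tilde Q$ and in $Q_k$, and Lemma~\ref{lem:dominant}(a) applies.
\end{proof}

Introduce
\begin{gather}
s(z)\defi\al+\la_k(1-z),\qquad \theta(z)\defi\mu_k(1-1/z),\qquad M(z)\defi s(z)-Q_{k-1}+\theta(z)\iota,\notag\\
A_k(z)\defi zL_{k-1}(s(z))+\mu_k(z-1)D_{k-1},\label{eq:A}
\end{gather}
where $\iota$ acts as a diagonal matrix. The $d_k\times d_k$ matrix $A_k(z)$ is analytic in a neighborhood of the closed unit disk. For $z\ne0$ and $f(u,n)=z^ng(u)$, direct substitution gives
\begin{equation}\label{eq:fourier}
\bigl((\al-\tilde Q)f\bigr)(u,n)=z^n\bigl(M(z)g\bigr)(u).
\end{equation}
Moreover, $\iota$ vanishes outside $F_{k-1}$. Therefore, for $z\neq0$ with $\re s(z)>0$,
\begin{equation}\label{eq:MH}
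M(z)H_{k-1}(s(z))=z^{-1}I[\Sp_{k-1},F_{k-1}]\,A_k(z).
\end{equation}

\subsection{A recursion on the number of classes}

Starting from \eqref{eq:start}, the next theorem and \eqref{eq:L} produce $H_1,L_1,H_2,L_2,\ldots$ in turn.

\begin{theorem}[States with an idle server]\label{thm:recursion}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The matrix $A_k(z)$ is invertible for $|z|=1$. For $(u,n)\in\Sp_{k-1}\times\mathbb{Z}$ and $(v,m)\in\partial_k$, put
\begin{equation}\label{eq:Gamma}
\Gamma_k\bigl((u,n),(v,m)\bigr)\defi\frac1{2\pi\ii}\oint_{|z|=1}z^{n-m}\bigl(H_{k-1}(s(z))A_k(z)^{-1}\bigr)(u,v)\,\dd z.
\end{equation}
Then $\Gamma_k[\partial_k,\partial_k]$ is invertible, and
\begin{equation}\label{eq:main}
H_k(\al)[x,\partial_k]=\Gamma_k[x,\partial_k]\,\Gamma_k[\partial_k,\partial_k]^{-1},\qquad x\in\Sp_k\setminus F_k.
\end{equation}
\item The function $\det A_k(z)$ has exactly $d_k$ zeros $\zeta_1,\ldots,\zeta_{d_k}$ in $|z|<1$, counted with multiplicity, and none of them is $0$. So \eqref{eq:Gamma} is a sum of at most $d_k+1$ residues.
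\item Suppose these zeros are distinct. Choose $a_i\ne0$ with $A_k(\zeta_i)a_i=0$, and let $V$ be the matrix whose $i$-th column is the function $(u,n)\mapsto\zeta_i^n\bigl(H_{k-1}(s(\zeta_i))a_i\bigr)(u)$. Then $V[\partial_k,\cdot]$ is invertible, and
\begin{equation}\label{eq:roots}
H_k(\al)[x,\partial_k]=V[x,\cdot]\,V[\partial_k,\cdot]^{-1},\qquad x\in\Sp_k\setminus F_k.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $|z|=1$ we have $\re s(z)\ge\re\al$ and $\re\theta(z)\ge0$, so $M(z)$ is dominant. By \eqref{eq:MH}, the matrices attached to $M(z)$ and $F_{k-1}$ in Appendix~\ref{app:matrices} are $H_{k-1}(s(z))$ and $z^{-1}A_k(z)$. The latter is invertible by Lemma~\ref{lem:dominant}(b).

Fix $y=(v,m)\in\partial_k$ and note that $v\in F_{k-1}$. The function $\gamma\defi\Gamma_k(\cdot,y)$ is bounded, because the entries of $H_{k-1}(s(z))$ and $A_k(z)^{-1}$ are uniformly bounded on the circle. By \eqref{eq:fourier} and \eqref{eq:MH},
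\begin{equation}\label{eq:delta}
\bigl((\al-\tilde Q)\gamma\bigr)(u,n)=\frac{\ind{u=v}}{2\pi\ii}\oint_{|z|=1} z^{n-m-1}\,\dd z=\ind{(u,n)=y}.
\end{equation}
So $\gamma$ is column $y$ of $(\al-\tilde Q)^{-1}$, and Lemma~\ref{lem:dominant}(b) shows that $\Gamma_k[\partial_k,\partial_k]$ is invertible. Applying Lemma~\ref{lem:agree} to each column gives $\Gamma_k[x,\partial_k]=H_k(\al)[x,\partial_k]\Gamma_k[\partial_k,\partial_k]$, which is \eqref{eq:main}.

(ii) Replace $\mu_k$ by $t\mu_k$ with $0\le t\le1$. As in (i), the determinant has no zeros on the circle, so the number of zeros inside does not depend on $t$. At $t=0$ the determinant is $z^{d_k}\det L_{k-1}(s(z))$, and the second factor has no zeros in the disk. Finally, $A_k(0)=-\mu_kD_{k-1}$ is invertible.

(iii) The columns of $V$ are bounded on $\Sp_k$, and by \eqref{eq:fourier} and \eqref{eq:MH} they are annihilated by $\al-\tilde Q$. Lemma~\ref{lem:agree} gives $V[x,\cdot]=H_k(\al)[x,\partial_k]V[\partial_k,\cdot]$. Suppose $V[\partial_k,\cdot]\beta=0$. Then $V\beta$ vanishes on $\Sp_k\setminus F_k$, and in particular $\sum_i\beta_i\zeta_i^na_i=0$ for all $n\ge c$. The $\zeta_i$ are distinct and nonzero, so $\beta=0$.
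\end{proof}

\subsection{Numerical implementation}

Formula \eqref{eq:main} can be evaluated without locating any zeros. Let $\gamma_l$ be the entry of $(\al-\tilde Q)^{-1}$ from $(u,0)$ to $(v,l)$. The argument leading to \eqref{eq:delta} shows that $\gamma_l$ is the $l$-th Fourier coefficient of $M(z)^{-1}(u,v)$, and that \eqref{eq:Gamma} equals $\gamma_{m-n}$. The trapezoidal rule on the $N$-th roots of unity therefore returns $\sum_{j\in\mathbb{Z}}\gamma_{m-n+jN}$.

Put $a\defi\re\al$. Then $a|\gamma_l|$ is at most the probability that the level has changed by $l$ at an independent exponential time of rate $a$. The level moves up at rate $\la_k$ and down at rate at most $c\mu_k$. So for $N>|m-n|$ the quadrature error is at most
\[
\frac1a\Bigl(\frac{\la_k}{\la_k+a}\Bigr)^{N-|m-n|}+\frac1a\Bigl(\frac{c\mu_k}{c\mu_k+a}\Bigr)^{N-|m-n|}.
\]
This bound concerns one integral with an exact integrand. The integrals are nested, so the work needed for a direct evaluation grows exponentially with $K$.

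\section{Laplace transforms for the remaining states}\label{sec:gf}

Fix an initial state $x\in\Sp_K$, a point $\al\in\C_+$, and $z_1,\ldots,z_K$ with $0<|z_j|\le1$. Put
\[
\al_k\defi\al+\sum_{j=k+1}^K\la_j(1-z_j),\qquad\theta_j\defi\mu_j(1-1/z_j),\qquad\theta_{K+1}\defi0.
\]
For $y\in\Sp_j$ with $j\ge k$, write $z_{>k}^y\defi\prod_{i=k+1}^jz_i^{y_i}$. For $0\le k\le K$, let $P_k$ be the row vector with entries
\[
P_k(u)\defi\sum_{y\in\Sp_K:\,y^{[k]}=u}\pi_{x,y}(\al)\,z_{>k}^y,\qquad u\in F_k.
\]
Then $P_K$ consists of the transforms \eqref{eq:idle}, while the scalar
\[
P_0=\sum_{y\in\Sp_K}\pi_{x,y}(\al)z_1^{y_1}\cdots z_K^{y_K}
\]
has all the transforms $\pi_{x,y}(\al)$ as its Taylor coefficients.

\begin{theorem}[Joint generating function]\label{thm:gf}
For $k=K,K-1,\ldots,0$ we have
\begin{equation}\label{eq:gf}
P_k\bigl(L_k(\al_k)+\theta_{k+1}D_k\bigr)=R_k,
\end{equation}
where, for $v\in F_k$,
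\begin{equation}\label{eq:R}
R_k(v)\defi z_{>k}^xH_k(\al_k)(x^{[k]},v)+\sum_{j=k+1}^K\ \sum_{y\in F_j:\,y^{[k]}=v}z_{>k}^y\,P_j(y)\,(\theta_j-\theta_{j+1})\iota(y).
\end{equation}
The matrix in \eqref{eq:gf} is invertible if $k=K$. If $k<K$ and the other variables are fixed, it is invertible for all but at most $d_{k+1}$ values of $z_{k+1}$, none of which lies on the unit circle.
\end{theorem}

Thus \eqref{eq:gf} yields $P_K,P_{K-1},\ldots,P_0$ in turn. At the exceptional points their values follow by continuity.

\begin{proof}
Fix $v\in F_k$ and consider the bounded function $f(y)\defi z_{>k}^yH_k(\al_k)(y^{[k]},v)$ on $\Sp_K$. An arrival of class $j>k$ multiplies $f$ by $z_j$, and a departure divides it by $z_j$. Hence
\begin{equation}\label{eq:test}
\bigl((\al-Q_K)f\bigr)(y)=z_{>k}^y\ind{y^{[k]}\in F_k}L_k(\al_k)(y^{[k]},v)+\sum_{j=k+1}^K\theta_jb_j(y)f(y).
\end{equation}
By \eqref{eq:b} and summation by parts,
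\begin{equation}\label{eq:parts}
\sum_{j=k+1}^K\theta_jb_j(y)=\theta_{k+1}\iota(y^{[k]})-\sum_{j=k+1}^K(\theta_j-\theta_{j+1})\iota(y^{[j]}).
\end{equation}
If $\iota(y^{[j]})\neq0$ for some $j\ge k$, then $y^{[j]}\in F_j$ and $y^{[k]}\in F_k$, so that $f(y)=z_{>k}^y\ind{y^{[k]}=v}$. Now multiply \eqref{eq:test} on the left by $\pi_{x,y}(\al)$ and sum over $y$. The left-hand side becomes $f(x)$, and we obtain entry $v$ of \eqref{eq:gf}.

For $k=K$ the matrix in \eqref{eq:gf} is $L_K(\al)$. For $k<K$ it is $z_{k+1}^{-1}A_{k+1}(z_{k+1})$, with $\al_{k+1}$ in place of $\al$, so Theorem~\ref{thm:recursion} gives the last claim.
\end{proof}

\section{The two-class case}\label{sec:two}

Here we write out the solution for the model of \cite{SF}. Let $\phi(s)$ be the root in the unit disk of
\begin{equation}\label{eq:phi}
s=\la_1\phi+c\mu_1/\phi-\la_1-c\mu_1.
\end{equation}
For $k=1$, formula \eqref{eq:roots} gives $H_1(s)(j,c-1)=\phi(s)^{j-c+1}$ for $j\ge c$. So $L_1(s)$ is tridiagonal. Row $j$, for $0\le j\le c-1$, has subdiagonal entry $-j\mu_1$, superdiagonal entry $-\la_1$, and diagonal entry $s+\la_1+j\mu_1-\la_1\phi(s)\ind{j=c-1}$.

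Define polynomials $g_j=g_j(s,\theta)$ by $g_{-1}=0$, $g_0=1$ and
\begin{equation}\label{eq:three}
\la_1g_{j+1}=\bigl(s+\la_1+j\mu_1+(c-j)\theta\bigr)g_j-j\mu_1g_{j-1},\qquad0\le j\le c-1.
\end{equation}
Expansion along the last row gives
\begin{equation}\label{eq:det}
\det\bigl(L_1(s)+\theta D_1\bigr)=\la_1^c\bigl(g_c-\phi(s)g_{c-1}\bigr).
\end{equation}
When this determinant vanishes, $(g_0,\ldots,g_{c-1})^{\mathsf T}$ is a null vector.

\begin{proposition}\label{prop:two}
Let $k=2$ and $\al>0$. Then $\zeta_1,\ldots,\zeta_c$ are distinct and lie in $(0,1)$. With $s_i\defi s(\zeta_i)$, formula \eqref{eq:roots} holds with
\[
V\bigl((j,n),i\bigr)=\zeta_i^n\,g_{\min(j,c-1)}\bigl(s_i,\theta(\zeta_i)\bigr)\,\phi(s_i)^{\max(j-c+1,0)}.
\]
\end{proposition}

\begin{proof}
For $s>0$, the matrix $D_1^{-1}L_1(s)$ is real and tridiagonal, and opposite off-diagonal entries have positive products. Its eigenvalues are therefore real, simple and analytic in $s$. They are positive by diagonal dominance. So \eqref{eq:det} has zeros $\vartheta_1(s)<\cdots<\vartheta_c(s)<0$ in the variable $\theta$. The function $\theta(z)-\vartheta_i(s(z))$ is positive at $z=1$ and tends to $-\infty$ as $z\downarrow0$, so it has a zero in $(0,1)$. Different indices $i$ give different zeros. Now apply Theorem~\ref{thm:recursion}(ii) and (iii).
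\end{proof}

\section{The stationary distribution}\label{sec:stationary}

In this section $k=K$ and $F\defi F_{K-1}$. Consider the function $W(x)\defi\sum_jx_j/\mu_j$, for which
\[
Q_KW=\iota-c(1-\rho),\qquad \tilde QW=-c(1-\rho).
\]
Suppose $\rho<1$. By Foster's criterion, the irreducible process $X^{(K)}$ then has a stationary distribution $(p_y)$. Also, $W(\tilde X(t))+c(1-\rho)t$ is a martingale with bounded jumps and bounded jump rates. The strong law for martingales shows that the level of $\tilde X$ tends to $-\infty$, so $\tilde X$ is transient.

We cannot just set $\al=0$ in \eqref{eq:Gamma}, since $s(1)=0$. To move the contour we use an auxiliary first-passage matrix. Let $\al>0$, or let $\al=0$ and $\rho<1$. Let $\sigma_m$ be the hitting time of level $m$ by $\tilde X$. The level can only decrease while $u\in F$, so we define
\[
U(u,v)\defi\E_{(u,1)}\bigl[\ee^{-\al\sigma_0}\ind{\sigma_0<\infty,\ \tilde X(\sigma_0)=(v,0)}\bigr],\qquad u\in\Sp_{K-1},\ v\in F,
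\]
and $G\defi U[F,F]$. All entries of $G$ are positive, because $X^{(K-1)}$ is irreducible. The row sums of $U$ are less than $1$ if $\al>0$, and equal to $1$ if $\al=0$. Suppose $(\al-\tilde Q)h=0$, and $h$ is bounded on $\{n\ge m\}$ for each $m$. Optional stopping then gives
\begin{equation}\label{eq:stop}
h(\cdot,n)=U\,h(\cdot,n-1)[F].
\end{equation}

\begin{lemma}\label{lem:G}
Let $\al>0$, or let $\al=0$ and $\rho<1$. For $0<|z|<1$ the following are equivalent\textup{:} \textup{(a)} $\det A_K(z)=0$\textup{;} \textup{(b)} $M(z)g=0$ for some bounded $g\ne0$\textup{;} \textup{(c)} $z$ is an eigenvalue of $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dominant}(a), any $g$ as in (b) equals $H_{K-1}(s(z))g[F]$. So (a) and (b) are equivalent by \eqref{eq:MH}.

Given (b), apply \eqref{eq:stop} to $h(u,n)=z^ng(u)$. This gives $zg=Ug[F]$, so $g[F]$ is nonzero and is an eigenvector of $G$ with eigenvalue $z$.

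Conversely, let $Ga=za$ with $a\neq0$. Put $g\defi Ua/z$ and $h(u,n)\defi z^ng(u)$, so that $g[F]=a$. For $n>m$ the strong Markov property gives
\[
\E_{(u,n)}\bigl[\ee^{-\al\sigma_m}h(\tilde X(\sigma_m))\ind{\sigma_m<\infty}\bigr]=\bigl(UG^{n-m-1}z^ma\bigr)(u)=h(u,n).
\]
Conditioning on the first jump, with $m\le n-2$, shows that $(\al-\tilde Q)h=0$. Now (b) follows from \eqref{eq:fourier}.
\end{proof}

\begin{theorem}[Stationary distribution]\label{thm:stationary}
Let $\rho<1$ and $\al=0$, and define $H_K(0)$ and $L_K(0)$ by \eqref{eq:H} and \eqref{eq:L}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $\det A_K(z)$ has finitely many zeros in $|z|<1$. Choose $r\in(0,1)$ larger than all their moduli, and let $\Gamma^r$ be given by \eqref{eq:Gamma} with the contour $|z|=r$. For $x\in\Sp_K\setminus F_K$, the row vector $\beta=H_K(0)[x,\partial_K]$ is the unique solution of
\begin{equation}\label{eq:stat}
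\beta\,\Gamma^r[\partial_K,\partial_K]=\Gamma^r[x,\partial_K],\qquad\sum_{y\in\partial_K}\beta(y)=1.
\end{equation}
\item Define $P_k$ as in Section~\ref{sec:gf}, with $p_y$ in place of $\pi_{x,y}(\al)$. Then $P_K$ is the unique solution of
\[
P_KL_K(0)=0,\qquad\sum_{y\in F_K}P_K(y)\iota(y)=c(1-\rho).
\]
For $|z_K|<1$, the vectors $P_{K-1},\ldots,P_0$ are determined by \eqref{eq:gf}, with the first term of \eqref{eq:R} deleted.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The zeros are finite in number by Lemma~\ref{lem:G}. That lemma and the Perron--Frobenius theorem also give an $r_0\in(0,r)$ such that $G^j=G_\infty+O(r_0^j)$, where all rows of $G_\infty$ are equal.

Fix $y\in\partial_K$. We have $|\Gamma^r((u,n),y)|\le Cr^n$ for a constant $C$, and the calculation \eqref{eq:delta} shows that $-\tilde Q\Gamma^r(\cdot,y)$ is the indicator of $y$. Since $\tau$ is almost surely finite, Lemma~\ref{lem:agree} holds for $\al=0$ by optional stopping. Hence $H_K(0)[x,\partial_K]$ solves \eqref{eq:stat}.

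For uniqueness, let $\Gamma(\cdot,y)$ be the expected total time that $\tilde X$ spends in $y$. By transience this function is bounded, and $-\tilde Q\Gamma(\cdot,y)$ is again the indicator of $y$. So $h\defi\Gamma(\cdot,y)-\Gamma^r(\cdot,y)$ satisfies $\tilde Qh=0$ and $|h(u,n)|\le C'(1+r^n)$. By \eqref{eq:stop}, for fixed $n$ and $j\to\infty$,
\[
h(\cdot,n)[F]=G^jh(\cdot,n-j)[F]=G_\infty h(\cdot,n-j)[F]+O\bigl((r_0/r)^j\bigr).
\]
The first term on the right is a constant vector, so $h(\cdot,n)[F]$ is a constant vector for every $n$. Since $U$ is stochastic, \eqref{eq:stop} now shows that $h$ is constant.

Consequently, the difference $\beta'$ of two solutions of \eqref{eq:stat} satisfies $\beta'\Gamma[\partial_K,\partial_K]=0$. But $\Gamma[\partial_K,\partial_K]=(I-J)^{-1}\diag(-1/\tilde Q(y,y))$, where $J$ is the substochastic transition matrix of the successive visits of $\tilde X$ to $\partial_K$. So $\beta'=0$.

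(ii) For bounded $f$ we have $\sum_yp_y(Q_Kf)(y)=0$. Repeat the proof of Theorem~\ref{thm:gf} with this identity. The condition $|z_K|<1$ ensures that $\al_k\in\C_+$ for $k<K$. For these $k$ the matrix in \eqref{eq:gf} is singular for only finitely many $z_{k+1}$, by Theorem~\ref{thm:recursion}(ii) and part (i). The matrix $-L_K(0)$ is the generator of $X^{(K)}$ observed only while in $F_K$. That process is irreducible, so $P_KL_K(0)=0$ determines $P_K$ up to a factor. Finally, equating the arrival and departure rates of class $j$ gives $\sum_yp_yb_j(y)=\la_j/\mu_j$. Summing over $j$ gives the normalization.
\end{proof}

\section{Markovian arrivals and phase-type service times}\label{sec:ph}

Now let customers arrive according to a marked Markovian arrival process with finitely many phases. The matrix $C_j\ge0$, for $1\le j\le K$, holds the rates of phase transitions accompanied by a class-$j$ arrival. The matrix $C_0$ holds the rates of those without an arrival, with its diagonal chosen so that $C_0+\cdots+C_K$ is a generator. Class-$j$ service times have a phase-type distribution. Within class $j$ the $b_j$ oldest customers are served, and an interrupted service resumes in the phase where it stopped.

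Only the $c$ oldest customers of a class can have started service. For each class we therefore keep the ordered list of service phases of its $c$ earliest customers that have not yet departed. If some of them have not yet arrived, their initial phases are drawn in advance, which does not change the law of the queue. When a customer departs, its entry is deleted and a newly drawn initial phase is appended.

Let $\Phi$ be the finite set of values taken by the arrival phase together with these $K$ lists. We regard the $C_j$ as matrices on $\Phi$. When $b$ customers of class $j$ are in service, let $B_j^1(b)$ hold the rates of changes of the $j$-th list accompanied by a departure, and $B_j^0(b)$ the rates of those without one. The diagonal of $B_j^0(b)$ is chosen so that $B_j^0(b)+B_j^1(b)$ is a generator. Both matrices vanish for $b=0$. Put
\[
\Theta_j(b)\defi-B_j^0(b)-z_j^{-1}B_j^1(b),\qquad\Theta_{K+1}(b)\defi0.
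\]
In the exponential model, $\Theta_j(b)=\theta_jb$.

From now on in this section, every matrix entry is a $\Phi\times\Phi$ block. For $0\le k\le K$, define $M_k$ on functions $f:\Sp_k\to\C^\Phi$ by
\begin{align}
(M_kf)(x)\defi{}&\Bigl(\al-C_0-\sum_{j=k+1}^Kz_jC_j\Bigr)f(x)\notag\\
&-\sum_{j=1}^k\Bigl(C_jf(x+e_j)+B_j^0(b_j(x))f(x)+B_j^1(b_j(x))f(x-e_j)\Bigr).\label{eq:Mk}
\end{align}
This takes over the role of $\al_k-Q_k$, and the blocks of $M_K^{-1}$ are the transforms $\pi_{x,y}(\al)$. For $\al\in\C_+$ and $|z_j|\le1$, the matrix $M_k$ is dominant on $\Sp_k\times\Phi$. Indeed, it is $\al$ minus a generator in which some transition rates have been multiplied by numbers of modulus at most $1$. Let $H_k$ and $L_k$ be the matrices attached to $M_k$ and $F_k\times\Phi$ in Appendix~\ref{app:matrices}. They are analytic in $(\al,z_{k+1},\ldots,z_K)$ near each such point. We have $H_0=I$ and $L_0=M_0$.

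\begin{theorem}[General model]\label{thm:ph}
Put
\begin{align*}
A_k&\defi z_k\bigl(L_{k-1}+\diag(\Theta_k(\iota(u)):u\in F_{k-1})\bigr),\\
\Delta_j(y)&\defi\Theta_j(\iota(y^{[j-1]}))-\Theta_j(b_j(y))-\Theta_{j+1}(\iota(y)),\qquad y\in\Sp_j.
\end{align*}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Theorem~\ref{thm:recursion}\textup{(i)} holds, where the integrand in \eqref{eq:Gamma} is $z_k^{n-m}(H_{k-1}A_k^{-1})(u,v)$ and the integration is over $z_k$.
\item Equations \eqref{eq:gf} and \eqref{eq:R} hold with $H_k(\al_k)$, $L_k(\al_k)$, $\theta_{k+1}D_k$ and $(\theta_j-\theta_{j+1})\iota(y)$ replaced by $H_k$, $L_k$, $\diag(\Theta_{k+1}(\iota(u)):u\in F_k)$ and $\Delta_j(y)$, respectively. The matrix in \eqref{eq:gf} is invertible if $k=K$ or $|z_{k+1}|=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Define $\tilde M$ on $\Sp_{k-1}\times\mathbb{Z}$ by \eqref{eq:Mk}, with $b_k(u,n)$ replaced by $\iota(u)$. It is dominant, and its rows indexed by $\Sp_k\setminus F_k$ are those of $M_k$. In these rows, the columns in $F_k\setminus\partial_k$ vanish, so by \eqref{eq:Hdef} the same is true for $H_k$. Thus Lemma~\ref{lem:agree} holds with $\tilde M$ in place of $\al-\tilde Q$.

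Identity \eqref{eq:fourier} holds for $\tilde M$, with $z=z_k$ and
\[
M(z_k)\defi M_{k-1}+\diag\bigl(\Theta_k(\iota(u)):u\in\Sp_{k-1}\bigr).
\]
This matrix is dominant for $|z_k|=1$, for the same reason as $M_k$. Since $\Theta_k(0)=0$, it satisfies $M(z_k)H_{k-1}=z_k^{-1}I[\Sp_{k-1},F_{k-1}]A_k$, which is \eqref{eq:MH}. The proof of Theorem~\ref{thm:recursion}(i) used nothing else.

(ii) For the block-valued function $f(y)=z_{>k}^yH_k(y^{[k]},v)$, identity \eqref{eq:test} holds with $M_K$ in place of $\al-Q_K$ and $\Theta_j(b_j(y))$ in place of $\theta_jb_j(y)$. By telescoping,
\[
\sum_{j=k+1}^K\Theta_j(b_j(y))=\Theta_{k+1}(\iota(y^{[k]}))-\sum_{j=k+1}^K\Delta_j(y^{[j]}),
\]
which replaces \eqref{eq:parts}. If $y\in\Sp_j\setminus F_j$, then $\iota(y)=0$ and $b_j(y)=\iota(y^{[j-1]})$, so $\Delta_j(y)=0$. Multiplying on the left by $\pi_{x,y}(\al)$ and summing over $y$ gives \eqref{eq:gf} as before. Its matrix is $L_K$ or $z_{k+1}^{-1}A_{k+1}$.
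\end{proof}

\section{The algebraic nature of the transforms}\label{sec:nature}

\subsection{The transforms are algebraic}

Let $\FF$ be the field generated over $\mathbb{Q}$ by the parameters of the model. An analytic function $f(w)$ of one or more variables is \emph{$\FF$-algebraic} if $R(w,f(w))\equiv0$ for some nonzero polynomial $R$ with coefficients in $\FF$.

\begin{theorem}[Algebraicity]\label{thm:algebraic}
Consider the model of Section~\ref{sec:ph}, which includes the $M/M/c$ model, with any initial state. The following statements hold entrywise.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P_0$ is an $\FF$-algebraic function of $(\al,z_1,\ldots,z_K)$, and every $\pi_{x,y}(\al)$ is $\FF$-algebraic.
\item The generating function $\sum_yz_1^{y_1}\cdots z_K^{y_K}\lim_{t\to\infty}p_{x,y}(t)$ is $\FF$-algebraic.
\item Every $p_{x,y}(t)$ satisfies a nontrivial homogeneous linear differential equation with polynomial coefficients.
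\end{enumerate}
\end{theorem}

\begin{proof}
(i) We show by induction that the entries of $H_k$ are $\FF$-algebraic functions of $w=(\al,z_{k+1},\ldots,z_K)$, on the domain where $\al\in\C_+$ and $|z_j|<1$. The same then follows for $L_k$, because each row of $M_k$ has finitely many nonzero entries. The case $k=0$ is clear.

Assume the claim for $k-1$ and fix $w$. By Lemma~\ref{lem:algebraic}, the integrand of \eqref{eq:Gamma} is, as a function of $z_k$, a quotient of two analytic $\FF(w)$-algebraic functions. By the same lemma, its finitely many poles in the unit disk and its residues there are algebraic over $\FF(w)$. By \eqref{eq:main}, so are the entries of $H_k(w)$. Since $w$ was arbitrary, Lemma~\ref{lem:algebraic} completes the induction.

The determinants in \eqref{eq:gf} do not vanish identically, so Cramer's rule shows that $P_K,\ldots,P_0$ are $\FF$-algebraic. The number $\pi_{x,y}(\al)$ is a Taylor coefficient of $P_0$ at $(\al,0,\ldots,0)$, so it is algebraic over $\FF(\al)$ for every $\al$. Apply Lemma~\ref{lem:algebraic} once more.

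(ii) For $|z_j|<1$ this function is $\lim_{\al\downarrow0}\al P_0$, by dominated convergence. Take a relation $R(\al,z,\al P_0)=0$ in which $R$ is not divisible by $\al$, and let $\al\downarrow0$.

(iii) Let $Q$ be the generator of the model. For large $\al$ we have $\al\pi_{x,y}(\al)=\sum_nQ^n(x,y)\al^{-n}$. The coefficients of an algebraic power series satisfy a linear recurrence with polynomial coefficients, and such a recurrence is equivalent to a differential equation of the stated kind for the series \cite[Section~6.4]{Stanley}. Dividing the $n$-th coefficient by $n!$ preserves the existence of a recurrence, and $p_{x,y}(t)=\sum_nQ^n(x,y)t^n/n!$.
\end{proof}

\subsection{Solvability by radicals}

We return to the $M/M/c$ model. Given positive rates and $\al>0$, let $\KK$ be the smallest subfield of $\C$ that contains these numbers and all $n$-th roots of its own elements, for every $n$. Call the pair $(K,c)$ \emph{solvable} if $\pi_{x,y}(\al)\in\KK$ for all positive rates, all $\al>0$ and all $x,y\in\Sp_K$.

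\begin{theorem}[Radicals]\label{thm:radicals}
The pair $(K,c)$ is solvable if and only if $K=1$ or $K+c\le4$.
\end{theorem}

The proof rests on three lemmas. Call $(s,\theta)$, with $s$ real and $\theta<0$, a \emph{spectral pair of order $k$} if $(s-Q_k+\theta\iota)g=0$ for some bounded $g\ne0$ on $\Sp_k$.

\begin{lemma}\label{lem:lift}
If $(s,\theta)$ is a spectral pair of order $k-1$ with function $g$, then
\[
\Bigl(s+\frac{\la_k\theta}{\mu_k-\theta},\ \theta\Bigr)
\]
is a spectral pair of order $k$ with function $f(u,n)=z^ng(u)$, where $z=\mu_k/(\mu_k-\theta)$.
\end{lemma}

\begin{proof}
We have $0<z<1$ and $\mu_k(1/z-1)=-\theta$. At $x=(u,n)$, using \eqref{eq:b},
\[
Q_kf=\bigl(s+\theta\iota(u)+\la_k(z-1)-\theta b_k(x)\bigr)f=\Bigl(s+\frac{\la_k\theta}{\mu_k-\theta}+\theta\iota(x)\Bigr)f.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:monotone}
If $(K+1,c)$ is solvable, then so is $(K,c)$.
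\end{lemma}

\begin{proof}
Given a $K$-class system and $\al>0$, add a class with $\la_{K+1}=\al/2$ and $\mu_{K+1}=1$. Let $\pi'$ denote the transforms of the new system at $\al/2$. The field $\KK$ is unchanged. Apply the identity $\pi'(\al/2-Q_{K+1})f=f$ to $f(u,n)=\ind{n=0}\pi_{u,y}(\al)$. This gives
\[
\pi'_{(x,0),(y,0)}=\pi_{x,y}(\al)+\sum_{u\in F_K}\pi'_{(x,0),(u,1)}\pi_{u,y}(\al).
\]
Let $x$ and $y$ range over any finite set containing $F_K$. The identity then reads $\Pi'=(I+N)\Pi$, where $\Pi'$ and $N$ have entries in $\KK$. By Lemma~\ref{lem:dominant}(b), $\Pi'$ is invertible. Hence so is $I+N$, and $\Pi$ has entries in $\KK$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
Fix the rates of the first $K-1$ classes. Let $R\in\C[s,\theta]$ be irreducible, of positive degree in both variables, with $n\defi\deg_sR+\deg_\theta R\ge5$. Suppose the curve $R=0$ contains a continuous path of spectral pairs of order $K-1$ along which $s\to+\infty$. Then $(K,c)$ is not solvable.
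\end{lemma}

\begin{proof}
Let $\FF_0\subset\C$ be a countable algebraically closed field containing the fixed rates and the coefficients of $R$. Choose positive numbers $\la=\la_K$, $\mu=\mu_K$ and then $\al$, algebraically independent over $\FF_0$, with $\al$ as large as required below. Consider the points of the curve at which
\begin{equation}\label{eq:section}
\psi\defi s+\frac{\la\theta}{\mu-\theta}=\al,\qquad\text{that is,}\qquad s\theta-\mu s-(\al+\la)\theta+\al\mu=0.
\end{equation}
The map $(s,\theta)\mapsto(1:s:\theta:s\theta)$ embeds the curve in $\mathbb{P}^3$. The closure of the image has degree $n$ and does not lie in a plane. The coefficients $\mu$, $\al+\la$ and $\al\mu$ generate $\FF_1\defi\FF_0(\al,\la,\mu)$ and are algebraically independent over $\FF_0$. So \eqref{eq:section} is a generic plane section, and it avoids the finitely many points at infinity. By Theorem~\ref{thm:uniform} it has $n$ points, and their Galois group over $\FF_1$ is the symmetric group $S_n$.

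Each of these points is determined rationally by its value of $z\defi\mu/(\mu-\theta)$, since $\theta=\theta(z)$ and $s=s(z)$. These $n$ values of $z$ are therefore distinct and are permuted by $S_n$. We locate two of them.

First, $\psi$ is real and continuous along the given path and tends to $+\infty$. For large $\al$, one of the $n$ points is thus a spectral pair. Its value of $z$ lies in $(0,1)$ and, by Lemma~\ref{lem:G}, is an eigenvalue of $G$.

Second, the curve has a point with $\theta=\mu$, because $\deg_sR\ge1$ and $\mu\notin\FF_0$. On a local branch through this point both $\psi$ and $z$ have a pole. By the open mapping theorem, for large $\al$ one of the $n$ points has $|z|>1$.

Now let $Y_m\defi F_{K-1}\times\{m\}$ and $\Pi\defi(\al-Q_K)^{-1}$. The processes $X^{(K)}$ and $\tilde X$ have the same rates at all levels from $c$ upward. The strong Markov property gives
\[
\Pi[Y_c,Y_{c-1}]=G\,\Pi[Y_{c-1},Y_{c-1}],
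\]
and the last factor is invertible by Lemma~\ref{lem:dominant}(b). If $(K,c)$ were solvable, the entries of $G$ would lie in a finite solvable Galois extension $\FF_2$ of $\FF_1$. The Galois group of the $n$ points over $\FF_2$ is a normal subgroup of $S_n$ with solvable quotient. As $n\ge5$, it contains the alternating group and is transitive. Then all $n$ values of $z$ are roots of $\det(z-G)\in\FF_2[z]$. This is impossible, since $G$ is substochastic and one of them has modulus greater than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radicals}]
We first record a factorization for $c=2$. Write $w=\phi(s)$ and $\eta=\mu_1-\theta$. By \eqref{eq:phi},
\begin{align}
\det\bigl(L_1(s)+\theta D_1\bigr)&=\Bigl(\la_1w+\frac{2\mu_1}w-2\eta\Bigr)\Bigl(\frac{2\mu_1}w-\eta\Bigr)-\la_1\mu_1\notag\\
&=2\Bigl(\eta-\frac{\mu_1}w\Bigr)\Bigl(\eta-\frac{2\mu_1}w-\frac{\la_1w}2\Bigr).\label{eq:factor}
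\end{align}

\emph{Sufficiency.} It is enough to show that $\KK$ contains the entries of $H_K(\al)$ and, for $k<K$, the Taylor coefficients of $H_k$ at $\al+\sum_{j>k}\la_j$. Indeed, Theorem~\ref{thm:gf} then gives $f_1P_0=f_2$ with $f_1,f_2\in\KK[[z_1,\ldots,z_K]]$ and $f_1\ne0$. Apply a $\KK$-linear projection of $\C$ onto $\KK$ to the coefficients of $P_0$. The result solves the same equation, so it equals $P_0$.

For $H_1$ the requirement is met, since $\phi$ is a simple root of a quadratic. This settles $K=1$.

Let $c=1$ and $k\le K\le3$. For $\xi>0$, the pair $(\xi,-\xi)$ is spectral of order $0$. Lemmas~\ref{lem:lift} and~\ref{lem:dominant}(a) give, for $s>0$,
\begin{equation}\label{eq:single}
H_k(s)(x,0)=\prod_{j=1}^k\Bigl(\frac{\mu_j}{\mu_j+\xi}\Bigr)^{x_j},\qquad\text{where}\quad s=\xi-\sum_{j=1}^k\frac{\la_j\xi}{\mu_j+\xi}.
\end{equation}
The last expression is convex in $\xi\ge0$, vanishes at $0$ and tends to infinity. So for each $s>0$ there is a unique positive root $\xi$, and it is simple. It solves a polynomial equation of degree at most $k+1\le4$. For $s\in\KK$, this root and its derivatives with respect to $s$ therefore lie in $\KK$.

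Let $K=c=2$. At a zero $\zeta_i$, one of the two factors in \eqref{eq:factor} vanishes. Then $s$ and $\theta$ are both linear combinations of $w^{-1},1,w$ over $\KK$, with nonzero coefficients of $w^{-1}$. The relation $(\al-s)(\mu_2-\theta)=\la_2\theta$ becomes a nontrivial equation of degree at most $4$ in $w$. Hence $w$ and $\zeta_i$ lie in $\KK$, and so do the entries of $H_2(\al)$, by Proposition~\ref{prop:two}.

\emph{Necessity.} By Lemma~\ref{lem:monotone} it suffices to treat $(4,1)$, $(3,2)$ and $(2,c)$ with $c\ge3$. In each case we give a curve to which Lemma~\ref{lem:obstruction} applies.

\emph{The pair $(4,1)$.} Take $\mu_1,\mu_2,\mu_3$ distinct. Equation \eqref{eq:single}, with $k=3$ and $\theta=-\xi$, expresses $s$ as a rational function of $\theta$ of degree $4$. So $n=5$, and $\xi\to\infty$ gives the path.

\emph{The pair $(3,2)$.} Take $\la_1=\mu_1=\la_2=\mu_2=1$. By \eqref{eq:factor} and \eqref{eq:phi}, for $0<w<1$ the numbers
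\[
s'=w+\frac2w-3,\qquad\theta=1-\frac2w-\frac w2
\]
form a spectral pair of order $1$. By Lemma~\ref{lem:lift}, $(s,\theta)$ is spectral of order $2$, where
\[
s=s'+\frac\theta{1-\theta}=w+\frac2w-4+\frac{2w}{w^2+4}.
\]
As rational functions of $w$, $s$ has degree $4$ and $\theta$ has degree $2$. The parametrization is birational, since $w=2(s'+\theta+2)$. So $n=6$, and $w\downarrow0$ gives the path.

\emph{The pairs $(2,c)$ with $c\ge3$.} Take $\la_1=\mu_1=1$, so that $s=w+c/w-1-c$ and $\eta=1-\theta$. The determinant \eqref{eq:det} vanishes exactly when $\eta$ is an eigenvalue of $T(w)\defi I+D_1^{-1}L_1(s)$. Index this tridiagonal matrix by $i=c-j\in\{1,\ldots,c\}$. Its off-diagonal entries do not depend on $w$, and
\[
T_{i,i}=\frac c{iw}+t_iw,\qquad T_{i,i+1}T_{i+1,i}=\frac{c-i}{i(i+1)},\qquad(t_1,\ldots,t_c)=\Bigl(0,\frac12,\frac13,\ldots,\frac1c\Bigr).
\]

We claim that $\det(\eta-T(w))$ does not split into linear factors over $\C(w)$. Suppose it does. Its roots are integral over $\C[w,w^{-1}]$, so they are Laurent polynomials. From the limits of $wT(w)$ at $0$ and of $T(w)/w$ at $\infty$, they have the form
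\[
\eta_i(w)=\frac c{iw}+\beta_i+t_i'w,
\]
where $(t_i')$ is a permutation of $(t_i)$. Conjugation by $\diag((-1)^i)$ turns $T(-w)$ into $-T(w)$. Thus $-\eta_i(-w)$ is also a root. It has the same coefficient of $w^{-1}$ as $\eta_i$, so it equals $\eta_i$, and $\beta_i=0$. Comparing constant terms in $\sum_i\eta_i^2=\operatorname{tr}T^2$ and dividing by $2$, we get
\[
c\sum_{i=1}^c\frac{t_i'}i=c\sum_{i=2}^c\frac1{i^2}+\sum_{i=1}^{c-1}\frac{c-i}{i(i+1)}=c-1+\sum_{i=2}^c\frac{c-i}{i^2}.
\]
For $c\ge3$ the right-hand side exceeds $c-1$. By the rearrangement inequality, the left-hand side is at most $c\sum_{i=1}^{c-1}1/(i(i+1))=c-1$. This proves the claim.

Hence the determinant has a monic irreducible factor $\chi(w,\eta)$ of degree $m\ge2$ in $\eta$, with coefficients in $\C[w,w^{-1}]$. The function field of $\chi=0$ has degree $2m$ over $\C(s)$. In this field $g_c=wg_{c-1}$, by \eqref{eq:det}. Also $g_{c-1}\ne0$, since otherwise running \eqref{eq:three} backward would give $g_0=0$. So $w=g_c/g_{c-1}$, and the field equals $\C(s,\theta)$. The irreducible relation $R(s,\theta)=0$ therefore has degree $2m\ge4$ in $\theta$. Being irreducible over $\C$, it must also involve $s$, so $n\ge5$.

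Finally, the roots of $\det(\eta-T(\phi(s)))$ for $s>0$ are the analytic functions $1-\vartheta_i(s)$ from the proof of Proposition~\ref{prop:two}. Thus $\prod_i\chi(\phi(s),1-\vartheta_i(s))\equiv0$, and one of the factors vanishes identically. The corresponding pairs $(s,\vartheta_i(s))$ form the required path.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The first $k-1$ classes of a preemptive priority system leave capacity to class $k$ in only finitely many states. Combined with the saturated process, this reduces the addition of a class to a contour integral of finite matrices. In this way we obtained the time-dependent joint queue-length distribution, in transform form, for any number of classes and servers and any initial state. The transforms are algebraic, and Theorem~\ref{thm:radicals} lists the cases in which the zeros and contour integrals can be replaced by radicals.

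For the $M/M/c$ model we also gave the stationary distribution directly. For the model of Section~\ref{sec:ph} we obtained its generating function only as the limit of $\al P_0$ as $\al\downarrow0$. Our results concern exact representations: we have not studied how rounding errors propagate through the recursion, or how best to organize the computation for large $K$.

\appendix

\section{Dominant matrices}\label{app:matrices}

Let $E$ be countable. Call a complex $E\times E$ matrix $M$ \emph{dominant} if $\|M\|\defi\sup_x\sum_y|M(x,y)|$ is finite and, for some $\delta>0$,
\[
\re M(x,x)\ge\delta+\sum_{y\ne x}|M(x,y)|,\qquad x\in E.
\]
Such a matrix equals $\Lambda(I-N)$, where $\Lambda$ is its diagonal and $\|N\|\le1-\delta/\|M\|$. It therefore has a two-sided inverse of finite norm. Principal submatrices of $M$ are again dominant, and so are matrices sufficiently close to $M$ in norm.

To $M$ and a finite nonempty set $F\subset E$ we attach the $E\times F$ matrix $H$ and the $F\times F$ matrix $L$ given by
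\begin{equation}\label{eq:Hdef}
H[F,F]=I,\qquad H[F^c,F]=-M[F^c,F^c]^{-1}M[F^c,F],\qquad L=(MH)[F,F].
\end{equation}
Equivalently, $H$ is the unique bounded matrix with $H[F,F]=I$ and $(MH)[F^c,F]=0$. If $M$ depends analytically on parameters, in norm, then so do $H$ and $L$. The following is the usual Schur complement calculation.

\begin{lemma}\label{lem:dominant}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f$ is bounded and $Mf=0$ outside $F$, then $f=Hf[F]$.
\item The matrices $L$ and $M^{-1}[F,F]$ are inverse to each other, and $M^{-1}[E,F]=HL^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), solve $M[F^c,F^c]f[F^c]=-M[F^c,F]f[F]$. For (b), note that $MH=I[E,F]L$, so $H=M^{-1}[E,F]L$. The rows in $F$ give $I=M^{-1}[F,F]L$.
\end{proof}

\section{Algebraic functions and curves}\label{app:algebra}

The next lemma is a standard type of statement, and we include the proof for completeness.

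\begin{lemma}\label{lem:algebraic}
Let $\FF\subset\C$ be a countable field, and let $f$ be analytic on a connected open set $\Omega\subset\C^m$. Then $f$ is $\FF$-algebraic if and only if, for every $w\in\Omega$, the number $f(w)$ is algebraic over $\FF(w)$. In that case all Taylor coefficients of $f$ at $w$ are algebraic over $\FF(w)$. If in addition $m=1$ and $f\not\equiv0$, the zeros of $f$ are algebraic over $\FF$.
\end{lemma}

\begin{proof}
Suppose the pointwise condition holds. Then $\Omega$ is the union of the countably many relatively closed sets $\{w:R(w,f(w))=0\}$, where $R$ ranges over the nonzero polynomials over $\FF$. By Baire's theorem one of these sets has interior points, and by the identity theorem it is all of $\Omega$.

Conversely, let $R(\cdot,f(\cdot))\equiv0$ with $R\neq0$, and fix $w$. Choose $b\in\mathbb{Q}^m$ such that $R(w+tb,Y)$ is a nonzero polynomial in $(t,Y)$. Divide it by the largest possible power of $t$, substitute $Y=f(w+tb)$, and let $t\to0$. This gives a nonzero polynomial over $\FF(w)$ that vanishes at $f(w)$.

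Differentiating a relation of minimal degree in $f$ shows that the derivatives of $f$ are $\FF$-algebraic. This proves the claim on Taylor coefficients. Finally, if $f\not\equiv0$ we may take $R$ not divisible by $Y$. For $m=1$, the zeros of $f$ are then roots of the nonzero polynomial $R(\cdot,0)$.
\end{proof}

We also use the uniform position theorem. It is due to Harris \cite{Harris}; see \cite{Kadets} for the formulation in terms of Galois groups.

\begin{theorem}\label{thm:uniform}
Let $\FF_0$ be an algebraically closed field of characteristic zero. Consider a reduced irreducible curve of degree $n$ in $\mathbb{P}^3$ over $\FF_0$ that does not lie in a plane. Let $t_0,t_1,t_2$ be algebraically independent over $\FF_0$. Then the plane $t_0X_0+t_1X_1+t_2X_2+X_3=0$ meets the curve in $n$ distinct points, and the Galois group of these points over $\FF_0(t_0,t_1,t_2)$ is $S_n$.
\end{theorem}

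\end{document}
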